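\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\As}{\mathbb A}
\newcommand{\bV}{\mathbf V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Sd}{\mathcal S_{\downarrow}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
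\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\FP}{FP}

\title{Scattering for the linearized Einstein--scalar field system\\ in Kasner spacetimes with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linearized Einstein--scalar field equations on generalized Kasner spacetimes with spatial topology $\T^D$. For subcritical exponents, W.~Li constructed a Hilbert space isomorphism between Cauchy data and the limits of certain renormalized variables at the singularity. He conjectured that for the remaining non-degenerate exponents the isomorphism survives on the subspace where the unstable structure coefficients vanish asymptotically.

We prove this conjecture and show that every solution outside that subspace blows up at an explicit rate. Once limits are replaced by Hadamard finite parts, the isomorphism holds for all solutions, between the same Hilbert spaces. We also find the exact loss of derivatives in ordinary Sobolev spaces. It is less than one derivative precisely in the subcritical regime, and in particular stays bounded up to the boundary of that regime. Finally, we construct scattering isomorphisms for the flat Kasner spacetime, so that no Kasner exponents are excluded, and for the expanding direction.
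\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $D\ge2$. A generalized Kasner spacetime is a solution of $\mathrm{Ric}[g]=2\,d\Phi\otimes d\Phi$, $\square_g\Phi=0$ on $(0,\infty)\times\T^D$ of the form
\begin{equation}\label{kasner}
g=-dt^2+\sum_{i=1}^Dt^{2p_i}(dx^i)^2,\qquad \Phi=p_\phi\log t,\qquad \sum_ip_i=1,\qquad\sum_ip_i^2+2p_\phi^2=1 .
\end{equation}
We order the exponents as $p_1\le\dots\le p_D$. The spacetime is \emph{degenerate} if $p_D=1$. It is then flat, and $t=0$ is a Cauchy horizon. Otherwise $t=0$ is a curvature singularity. For $i\ne j$ put
\[
\alpha_{ijk}=1+p_k-p_i-p_j ,
\]
and call the triple $(i,j,k)$ \emph{unstable} if $\alpha_{ijk}\le0$. The exponents are \emph{subcritical} if there is no unstable triple. This never happens in vacuum when $3\le D\le9$ \cite{LK,DHS}.

For subcritical exponents, Li \cite[Theorem 1.4]{Li} proved that renormalized solutions of the linearized equations converge as $t\to0$, and that the map from Cauchy data to the limit is an isomorphism of explicit Hilbert spaces. For other non-degenerate exponents he conjectured the same conclusion on a subspace \cite[Conjecture 2.2]{Li}. This leaves three questions.
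\begin{enumerate}[(1)]
\item Is the conjecture true, and what happens to the solutions outside the subspace?
\item Is there a scattering theory for all solutions on all Kasner spacetimes, including the degenerate one?
\item How many derivatives are actually lost between Cauchy data and asymptotic data?
\end{enumerate}
This article answers all three. The results concern the linearized equations on exact Kasner backgrounds, and we make no claim about the nonlinear problem.

\subsection{Scattering for linearized gravity in non-degenerate Kasner spacetimes}

\subsubsection{The first-order system}

We use a foliation of constant mean curvature $\tr k=-1/t$, with unit normal $\mathbf N$ and zero shift. The unknowns are
\[
\eta_i{}^j=-\tfrac12g^{jk}\delta g_{ik},\qquad\kappa_i{}^j=t\,\delta(k_i{}^j),\qquad\phi=\delta\Phi,\qquad\psi=t\,\delta(\mathbf N\Phi),
\]
and the linearized lapse $\nu$. They may be complex valued. We view $\eta,\kappa$ as matrices with row index $i$, and write
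\[
P=\mathrm{diag}(p_i),\qquad w_i=1-p_i,\qquad W=\mathrm{diag}(w_i),\qquad f'=t\partial_tf .
\]
For the Fourier mode $e^{\mathrm i\lambda\cdot x}$, $\lambda\in\Z^D$, we pass to the orthonormal frame:
\[
\xi=t^W\lambda,\qquad\tau=|\xi|,\qquad U=(H,K,\phi,\psi)=(t^{-P}\eta_\lambda t^P,\ t^{-P}\kappa_\lambda t^P,\ \phi_\lambda,\ \psi_\lambda).
\]
The symmetry of the two fundamental forms says that $U$ takes values in
\[
\VV=\{(H,K,\phi,\psi):\ H=H^T,\ K-K^T=-2[P,H]\}.
\]
In these variables the linearized system \cite[Proposition 4.2]{Li} reads
\begin{gather}
H'=K+[P,H]-\nu P,\qquad K'=-[P,K]+F,\qquad\phi'=\psi+p_\phi\nu,\qquad\psi'=-\tau^2\phi-p_\phi\nu,\label{evol}\\
F=-\tau^2H-(\tr H)\xi\xi^T+\xi\xi^TH+H\xi\xi^T+\nu(\xi\xi^T+P),\qquad \nu=\frac{2\rho}{1+\tau^2},\qquad \rho=\tau^2\tr H-\xi^TH\xi,\label{source}
\end{gather}
together with the constraints
\begin{equation}\label{constr}
\tr K=0,\qquad\tr(PK)-2p_\phi\psi=\rho,\qquad K\xi=\big(\tr(PH)-2p_\phi\phi\big)\xi-(\tr H)P\xi .
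\end{equation}
We abbreviate \eqref{evol} as $U'=L(\xi)U$. A \emph{solution} always satisfies \eqref{constr} as well.

\subsubsection{Renormalized variables and finite parts}

The operator $L_0=L(0)$ generates the velocity dominated flow. Factoring out this flow gives the renormalized variables of \cite{Li}:
\begin{equation}\label{renorm}
\bV=t^{-L_0}U=(\Upsilon,\kappa,\varphi,\psi),\qquad\Upsilon_i{}^j=\eta_i{}^j+\kappa_j{}^i\int_t^1z^{2p_i-2p_j}\frac{dz}z,\qquad\varphi=\phi-\psi\log t .
\end{equation}
Call $\lambda$ \emph{silent} if $\tau\to0$ as $t\to0$. All modes are silent if $p_D<1$. If $p_D=1$, the silent modes are those with $\lambda_D=0$. For silent $\lambda\ne0$, define $t_*=t_{\lambda*}\in(0,1]$ by $\tau(t_*)=1$, and put $\omega=t_*^W\lambda$, a unit vector. For $\lambda=0$ put $t_*=1$.

\begin{definition}
A function $f$ on $(0,1]$ is \emph{polyhomogeneous} if there are coefficients $f_{\beta,m}$ ($\beta\in\R$, $m\in\mathbb N_0$) such that, for every $\gamma$, the sum in
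$f(t)=\sum_{\beta\le\gamma}\sum_mf_{\beta,m}t^\beta(\log t)^m+o(t^\gamma)$ is finite and the identity holds as $t\to0$. Its \emph{finite part at scale $T$} is
\[
\FP_Tf=\sum_mf_{0,m}(\log T)^m ,
\]
the constant term in the expansion of $r\mapsto f(Tr)$. The \emph{asymptotic data} $\bV_\infty=(\Upsilon_\infty,\kappa_\infty,\varphi_\infty,\psi_\infty)$ of a solution are defined by $(\bV_\infty)_\lambda=\FP_{t_{\lambda*}}\bV_\lambda$.
\end{definition}

Whenever a component of $\bV$ has a limit at $t=0$, its finite part is that limit.

\subsubsection{Gauge transformations and Hilbert spaces}

For $X\in\C^D$ let
\[
G(\xi,X)=\big(\tfrac12(\xi X^T+X\xi^T),\ -[P,\xi X^T],\ 0,\ 0\big),\qquad\cG(\xi)=\{G(\xi,X):X\in\C^D\}\subset\VV .
\]
The gauge transformation generated by a time-independent vector field $X$ adds the constant $G(\lambda,\mathrm iX_\lambda)$ to $\bV_\lambda$. An element of $\VV$ is \emph{$\xi$-harmonic} if $2H\xi=(\tr H)\xi$. Let $\As(\xi)\subset\VV$ be the subspace defined by the \emph{asymptotic constraints}, which are \eqref{constr} with $\rho$ replaced by $0$.

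The space $\cH^s_{C,c}$ consists of the Cauchy data $(\eta,\kappa,\phi,\psi)\in H^{s+1}\times H^s\times H^{s+1}\times H^s$ at $t=1$ whose Fourier coefficients lie in $\VV$, obey \eqref{constr} and are $\lambda$-harmonic. The space $\cH^s_{\infty,c}$ consists of those $\bV$ for which $\bV_\lambda\in\As(\lambda)$, $t_{\lambda*}^{L_0}\bV_\lambda$ is $\omega$-harmonic for $\lambda\neq0$, and
\[
\|\bV\|_{\cH^s_\infty}^2=\sum_\lambda\langle\lambda\rangle^{2s+1}\,|t_{\lambda*}^{L_0}\bV_\lambda|^2<\infty .
\]
Explicitly,
\begin{equation}\label{flow}
T^{L_0}\bV=\big(T^{-P}\tilde\Upsilon T^P,\ T^{-P}\kappa T^P,\ \varphi+\psi\log T,\ \psi\big),\qquad\tilde\Upsilon_i{}^j=\Upsilon_i{}^j-\kappa_j{}^i\int_T^1z^{2p_i-2p_j}\frac{dz}z ,
\end{equation}
so these are exactly the spaces of \cite{Li}.\footnote{We take the norm and the asymptotic gauge condition in the form given in \cite[Section 7]{Li}. Two displays in the introduction of that paper contain misprints in a sign and a factor of $2$.}

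\subsubsection{The scattering theorem}

\begin{theorem}[Scattering in non-degenerate Kasner spacetimes]\label{thm:scat}
Let $p_D<1$ and $s\in\R$.
\begin{enumerate}[(i)]
\item (Existence of the scattering operator) Data $U_C\in\cH^s_{C,c}$ launch a unique solution, and
\[
(\eta,\kappa),\ (\phi,\psi)\in C^0((0,\infty),H^{s+1}\times H^s)\cap C^1((0,\infty),H^s\times H^{s-1}).
\]
Each $\bV_\lambda$ is polyhomogeneous. There are $M,\gamma>0$ and a finite set $\mathcal E\subset(-\infty,0]\times\mathbb N_0$, depending only on the background, such that
\begin{equation}\label{expansion}
\bV(t)=\sum_{(\beta,m)\in\mathcal E}t^\beta(\log t)^m\,\bV_{\beta,m}+O(t^\gamma)\quad\text{in }H^{s-M}.
\end{equation}
There is a unique vector field $X\in H^{s+\frac12}$ of zero average whose gauge transformation takes $\bV_\infty$ to an element of $\cH^s_{\infty,c}$. We call this element $\Sd U_C$.
\item (Asymptotic completeness) Every element of $\cH^s_{\infty,c}$ equals $\Sd U_C$ for exactly one $U_C\in\cH^s_{C,c}$.
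\item (Scattering isomorphism) $\Sd:\cH^s_{C,c}\to\cH^s_{\infty,c}$ is a Hilbert space isomorphism.
\end{enumerate}
\end{theorem}

\subsection{Velocity dominated solutions and the loss of derivatives}

We next decide when the divergent terms in \eqref{expansion} occur. Let $p_D<1$. An unstable triple has $p_k<\min(p_i,p_j)$, so we can define the \emph{unstable structure coefficients}
\[
\cC_{ij}{}^k[\kappa]=\frac{\partial_i\kappa_j{}^k}{p_k-p_j}-\frac{\partial_j\kappa_i{}^k}{p_k-p_i}.
\]
They are gauge invariant, since a gauge transformation adds $(p_k-p_j)\partial_jX^k$ to $\kappa_j{}^k$. We also define
\begin{equation}\label{sigma}
\sigma=\max_{j\ne l}\frac{p_j-p_1}{1-p_l}=\max\Big\{\frac{p_D-p_1}{1-p_{D-1}},\ \frac{p_{D-1}-p_1}{1-p_D}\Big\}.
\end{equation}
Observe that \emph{$\sigma<1$ if and only if the exponents are subcritical}, and that $\sigma=0$ only in the isotropic case.

\begin{theorem}[Convergence or blow-up]\label{thm:dich}
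Let $p_D<1$, $s\in\R$, and consider any solution with data in $\cH^s_{C,c}$. As $t\to0$:
\begin{enumerate}[(i)]
\item $\psi$ and $\varphi$ converge in $H^s$. The components $\kappa_i{}^j$ with $p_i\ge p_j$ and $\Upsilon_i{}^j$ with $p_i=p_j$ converge in $H^{s-M}$. In particular $\cC_{ij}{}^k[\kappa(t)]\to\cC_{ij}{}^k[\kappa_\infty]$ for every unstable triple.
\item If $\cC_{ij}{}^k[\kappa_\infty]=0$ for every unstable triple, then $\bV(t)\to\bV_\infty$ in $H^{\min\{s,\,s+\frac12-\sigma\}}$.
\item Otherwise let $\alpha_*\le0$ be the least $\alpha_{ijk}$ among unstable triples with $\cC_{ij}{}^k[\kappa_\infty]\ne0$. Put $h(t)=t^{2\alpha_*}/(2\alpha_*)$ if $\alpha_*<0$, and $h(t)=\log t$ if $\alpha_*=0$. Then
\begin{equation}\label{blowup}
\frac{\kappa_k{}^j(t)}{h(t)}\longrightarrow\frac12\sum_{i\ne j:\ \alpha_{ijk}=\alpha_*}\partial_i\,\cC_{ij}{}^k[\kappa_\infty]\quad\text{in }H^{s-M},
\end{equation}
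and the limit is not the zero tensor.
\end{enumerate}
\end{theorem}

Following \cite{Li}, let $\cH^s_{C,AVTD}\subset\cH^s_{C,c}$ consist of the data for which $\cC_{ij}{}^k[\kappa(t)]\to0$ for all unstable triples. Let $\cH^s_{\infty,AVTD}\subset\cH^s_{\infty,c}$ be the closed subspace on which all $\cC_{ij}{}^k$ vanish. Theorems \ref{thm:scat} and \ref{thm:dich}(i)--(ii), with Sobolev embedding, give all three parts of Li's conjecture.

\begin{corollary}[Li's conjecture]\label{cor:conj}
For every non-degenerate Kasner spacetime and $s\in\R$, the map $\Sd$ restricts to a Hilbert space isomorphism $\cH^s_{C,AVTD}\to\cH^s_{\infty,AVTD}$. The corresponding solutions attain their asymptotic data as true limits: $(\varphi,\psi)$ converges in $H^s$, and $(\Upsilon,\kappa)$ converges in $C^3$ when $s$ is large.
\end{corollary}

\begin{remark}
Suppose that $(i,j,k)$ is unstable. Take $\lambda$ a nonzero multiple of the $i$th basis vector, and asymptotic data with $\kappa_j{}^k$ the only nonzero entry of $\kappa$, $\varphi=\psi=0$, and $\Upsilon$ supported in the entries $jk$ and $kj$. These data lie in $\cH^s_{\infty,c}$ and have $\cC_{ij}{}^k\ne0$. So the subspaces in Corollary \ref{cor:conj} have infinite codimension, and $\alpha_*=\min\alpha_{ijk}$ for an open dense set of Cauchy data.
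\end{remark}

The weights $t_{\lambda*}^{p_j-p_i}$ in the norm of $\cH^s_\infty$ have order up to $(p_D-p_1)/(1-p_D)$, which is unbounded on the subcritical range. For this reason \cite{Li} expected an unbounded loss of derivatives near the boundary of that range. The momentum constraint and the gauge freedom turn out to prevent this.

\begin{theorem}[The exact loss of derivatives]\label{thm:loss}
Let $p_D<1$, $\sigma>0$ and $s\in\R$.
\begin{enumerate}[(i)]
\item For $U_C\in\cH^s_{C,c}$, both $\bV_\infty$ and $\Sd U_C$ lie in $H^{s+\frac12-\sigma}$, with norms $\lesssim\|U_C\|_{\cH^s_{C,c}}$.
\item Every $\bV\in H^{s+\frac12+\sigma}$ satisfying the asymptotic constraints is gauge equivalent to $\Sd U_C$ for a unique $U_C\in\cH^s_{C,c}$, and $\|U_C\|_{\cH^s_{C,c}}\lesssim\|\bV\|_{H^{s+\frac12+\sigma}}$.
\item If $D\ge3$, neither estimate holds with a smaller number in place of $\sigma$, whatever gauge is chosen for the asymptotic data.
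\end{enumerate}
In the isotropic case, (i) and (ii) hold with any positive number in place of $\sigma$.
\end{theorem}

\subsection{The degenerate Kasner spacetime and the expanding direction}

If $p_D=1$, write $x=(\bar x,x^D)$. The functions $x^D\pm\log t$ are null coordinates, and the asymptotic data include radiation fields on the two Cauchy horizons.

\begin{theorem}[Scattering in the degenerate Kasner spacetime]\label{thm:flat}
Let $p_D=1$ and $s\in\R$. Split $\cH^s_{C,c}$ into data independent of $x^D$ and data of zero average in $x^D$.
\begin{enumerate}[(i)]
\item On the first summand Theorem \ref{thm:scat} holds, with all spaces restricted to $\lambda_D=0$.
\item On the second summand, the gauge invariant components $(\kappa_a{}^b)_{a,b<D}$ and $\psi$ satisfy
\[
\big((\kappa_a{}^b),\psi\big)(t,x)=R^+(\bar x,x^D+\log t)+R^-(\bar x,x^D-\log t)+o(1)\quad\text{in }H^s\text{ as }t\to0 .
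\]
The map $U_C\mapsto(R^+,R^-)$ is a Hilbert space isomorphism onto the pairs of functions with values in (symmetric trace-free $(D-1)\times(D-1)$ matrices)$\,\oplus\,\C$ that have zero average in $x^D$ and satisfy $|\partial_D|^{-\frac12}R^\pm\in H^{s+\frac12}$.
\end{enumerate}
\end{theorem}

The same method handles $t\to\infty$, a problem set aside in \cite{Li}. For $\lambda\ne0$ let $n=\xi/\tau$, $\Pi=I-nn^T$ and $\Theta_\lambda(t)=\int_1^t\tau(z)\,dz/z$. As $t\to\infty$, $n$ tends to a limit $n_\infty(\lambda)$.

\begin{theorem}[Scattering in the expanding direction]\label{thm:future}
On any Kasner spacetime, a solution with data of zero average in $\cH^s_{C,c}$ satisfies
\[
\tau^{\frac12}(\Pi H\Pi,\phi)=a^+_\lambda e^{\mathrm i\Theta_\lambda}+a^-_\lambda e^{-\mathrm i\Theta_\lambda}+o(1)\quad\text{in }H^{s+\frac12}\text{ as }t\to\infty .
\]
The map $U_C\mapsto(a^+,a^-)$ is a Hilbert space isomorphism onto the pairs in $H^{s+\frac12}$ of zero average for which the matrix part of $a^\pm_\lambda$ is symmetric, trace-free and annihilates $n_\infty(\lambda)$.
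\end{theorem}

\subsection{Features of the proof}

As in \cite{Li}, each mode is studied separately in the regions $\tau\ge1$ and $\tau\le1$.

For $\tau\ge1$ we project orthogonally to $\xi$ and obtain a harmonic oscillator for gauge invariant variables. By the Kasner relations, every error term carries a factor $(\tau'/\tau)^{1/2}$. This makes the errors integrable even in the degenerate case, where $\tau$ need not tend to zero.

For $\tau\le1$ we rescale time by $t_*$. The system then depends only on the unit vector $\omega$, and a Frobenius expansion gives uniform estimates. Which terms of the expansion are present is a qualitative question, and we settle it by comparing orders of vanishing. The main point is that the error made in replacing an unstable structure coefficient by its limit is always of strictly higher order than the worst term in $\kappa'$. This supplies the rate of convergence that was missing in \cite{Li}.

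\subsection{Relationship to previous literature}

The linearized system was studied near isotropy by Rodnianski and Speck \cite{RS}. The renormalized variables, the scale $t_*$ and the Hilbert spaces used here are due to Li \cite{Li}.

Sabitbek and Shao \cite{SS} developed a general theory of asymptotics and scattering for singular hyperbolic systems, based on higher order renormalization. They recovered Li's theorem and extended its energy estimates to all non-degenerate exponents. Theorem \ref{thm:scat} overlaps with their work, and the renormalization in Appendix \ref{app:fuchs} is of the same classical type. What that theorem adds is the identification of the data, for all non-degenerate exponents, as finite parts which obey the same constraints and fill the same space as in the subcritical case. To our knowledge, Theorems \ref{thm:dich} and \ref{thm:loss}--\ref{thm:future} and Corollary \ref{cor:conj} are new.

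Petersen \cite{Pet26} expands smooth solutions of the linearized vacuum equations on non-flat Kasner spacetimes into self-similar solutions, in the causal future of a single observer. For $D=3$ he computes all the non-decaying ones, the fastest being a linearized Bianchi II transition. Theorem \ref{thm:dich} is complementary: it is global in space, holds at finite regularity, and identifies the obstruction to convergence in every dimension.

The role of the structure coefficients goes back to \cite{LK}. They are central to the nonlinear stability theorem of \cite{FRS} (see \cite{FGR} for complete asymptotics), and their vanishing is the integrability condition in the construction of \cite{FL}. Gauge invariant variables transverse to the wave vector are standard in the physics literature \cite{PPU,KUP}. For wave equations in both time directions, including the flat case, see \cite{Pet16,Rin}; the word ``silent'' comes from \cite{Rin}.

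\subsection{Outline of the paper}

Section \ref{sec:alg} collects algebraic facts. Sections \ref{sec:high} and \ref{sec:low} treat high and low frequencies, and Section \ref{sec:scat} proves the theorems. The appendices contain the Frobenius expansion and the propagation of the constraints.

\subsection*{Notation}

There is no summation convention after \eqref{renorm}. Matrices carry the Hilbert--Schmidt norm. We put $w_*=\min\{w_i:w_i>0\}$. For silent $\lambda$, we have $w_i\ge w_*$ whenever $\lambda_i\ne0$, so
\begin{equation}\label{taubound}
\tau\le t^{w_*}|\lambda|\quad(t\le1),\qquad t_*^{-1}\le|\lambda|^{1/w_*}.
\end{equation}
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the background and on the Sobolev exponents, unless a subscript indicates otherwise.

\section{The linearized Einstein--scalar field system around Kasner}\label{sec:alg}

Put $S=K+[P,H]$. The space $\VV$ is defined by the symmetry of $H$ and $S$, so $\dim\VV=D(D+1)+2$. The first two equations in \eqref{evol} become
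\begin{equation}\label{Sform}
H'=S-\nu P,\qquad S'=[P,[P,H]]+F .
\end{equation}
Since $F$ is symmetric, $L(\xi)$ maps $\VV$ to itself. The constraints are propagated by Appendix \ref{app:constr}.

A second description of $\VV$ is also useful. Set $E_{ij}=K_{ij}/(p_j-p_i)$ if $p_i\ne p_j$, and $E_{ij}=H_{ij}$ if $p_i=p_j$. Let $K^\parallel$ consist of the entries of $K$ with $p_i=p_j$. Then
\begin{equation}\label{Eform}
H=\tfrac12(E+E^T),\qquad K=K^\parallel-[P,E].
\end{equation}
The operator $L_0$ multiplies $E_{ij}$ by $p_j-p_i$ when $p_i\ne p_j$, and is nilpotent on the remaining components. In particular its spectrum is real.

\begin{lemma}\label{lem:alg}
Let $\xi\ne0$ and $T>0$.
\begin{enumerate}[(i)]
\item $T^{L_0}G(\xi,X)=G(T^W\xi,T^{-W}X)$ and $T^{L_0}\As(\xi)=\As(T^W\xi)$.
\item On $\cG(\xi)$ one has $\rho=0$ and $F=0$, and $\cG(\xi)\subset\As(\xi)$. Hence $t^{L_0}G(\lambda,X)$ is a solution for every constant $X$.
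\item Each class $U+\cG(\xi)$ contains exactly one $\xi$-harmonic element, namely
\[
U^h=U-G\big(\xi,\tau^{-2}(2H\xi-(\tr H)\xi)\big),
\]
and $|U^h|\asymp\dist(U,\cG(\xi))$.
\item The $\xi$-harmonic elements of $\As(\xi)$ form a space of dimension $D(D-1)$. The $\xi$-harmonic elements obeying \eqref{constr} form a space of dimension at least $D(D-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow by substitution into \eqref{flow}, \eqref{source} and \eqref{constr}. In (i), the multiples of $\log T$ in the momentum constraint vanish by the other two asymptotic constraints.

For $G(\xi,X)$ one finds $2H\xi-(\tr H)\xi=\tau^2X$. So $U\mapsto U^h$ is a uniformly bounded projection with kernel $\cG(\xi)$, which proves (iii).

The second claim in (iv) follows by counting $2D+2$ equations. Since $\cG(\xi)\subset\As(\xi)$ has dimension $D$, the first follows from (iii) once we show that the $D+2$ asymptotic constraints are independent. Suppose that, on all of $\VV$,
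\[
a\tr K+b\big(\tr(PK)-2p_\phi\psi\big)+y^T\big(K\xi-(\tr(PH)-2p_\phi\phi)\xi+(\tr H)P\xi\big)=0 .
\]
Testing on $(I,0,0,0)$ and $(P,0,-p_\phi,0)$ gives $y^T\xi=D\,y^TP\xi$ and $y^T\xi=y^TP\xi$, so both products vanish. Testing on $(0,I,0,0)$ and $(0,P,0,-p_\phi)$ then gives $Da+b=a+b=0$, so $a=b=0$. Finally $y^TK\xi=0$ for all symmetric $K$, so $y=0$.
\end{proof}

For $\lambda=0$ we have $L=L_0$, so $\bV_0$ is constant and \eqref{constr} coincides with the asymptotic constraints. All our claims are trivial for this mode, and from now on $\lambda\ne0$.

\section{The high-frequency energy estimate}\label{sec:high}

In this section the Kasner exponents are arbitrary. We work on the interval $I_\lambda=\{t:\tau\ge1\}\supset[1,\infty)$.

\subsection{Gauge invariant variables}

With $n=\xi/\tau$ and $\Pi=I-nn^T$, put
\[
v=\Pi Pn,\qquad\theta=n^TWn\in[0,2],\qquad\epsilon=\theta^{1/2},\qquad Q=P-nn^T .
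\]
From $\xi'=W\xi$ and the Kasner relations we get
\begin{equation}\label{geom}
\tau'=\theta\tau,\qquad n'=-v,\qquad\theta'=2|v|^2,\qquad|Q|^2+2p_\phi^2=2\epsilon^2,\qquad v=\Pi Qn .
\end{equation}
Thus $Q$, $p_\phi$ and $v$ are all $O(\epsilon)$.

\begin{lemma}\label{lem:int}
For every $\lambda\neq0$, $\int_{I_\lambda}\epsilon\tau^{-1}\,dt/t\lesssim1$. For silent $\lambda$, also $\int_{I_\lambda}\tau^{-1/2}\,dt/t\lesssim1$.
\end{lemma}

\begin{proof}
If $\lambda$ is silent then $\theta\ge w_*$, and both bounds follow from $dt/t=d\tau/(\theta\tau)$. Otherwise $p_D=1$ and $\lambda=(\bar\lambda,\lambda_D)$ with $|\lambda_D|\ge1$. Then $\tau^2=\lambda_D^2+t^2|\bar\lambda|^2$ and $\epsilon=t|\bar\lambda|/\tau$, so the first integral is $\int_0^\infty|\bar\lambda|\tau^{-2}dt\le\pi/2$.
\end{proof}

Given a solution $U$, let $Y=2Hn-(n^THn)n$ and
\[
\hat U=U-G(n,Y)=(A,\hat K,\phi,\psi),\qquad A=\Pi H\Pi .
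\]
Then $\hat U$ obeys \eqref{constr}, is unchanged when an element of $\cG(\xi)$ is added to $U$, and satisfies $|\hat U|\asymp\dist(U,\cG(\xi))$. Put $X(t)=\tau^{-1}t^WY$ and $Z=\tau t^{-W}X'$. Lemma \ref{lem:alg}(i)--(ii) gives
\begin{equation}\label{split}
\bV=t^{-L_0}\hat U+G(\lambda,X),\qquad\hat U'=L(\xi)\hat U-G(n,Z),\qquad G(\lambda,X')=t^{-L_0}G(n,Z).
\end{equation}
Define $\hat S=\hat K+[P,A]$, $B=\Pi\hat S\Pi$, and
\[
\sx=(A,\phi),\qquad\sy=(B,\psi),\qquad N^2=\tau|\sx|^2+\tau^{-1}|\sy|^2,\qquad u_\pm=\tau^{-\frac12}\big(\sy+\tfrac\theta2\sx\big)\pm\mathrm i\tau^{\frac12}\sx .
\]
On $I_\lambda$ we have $|u_+|^2+|u_-|^2\asymp N^2$. Let $\cD$ act as $f\mapsto\Pi f'\Pi$ on the matrix part and as $f\mapsto f'$ on the scalar part. If the matrix part satisfies $f=\Pi f\Pi$, then
\begin{equation}\label{conn}
(|f|^2)'=2\,\mathrm{Re}\langle\cD f,f\rangle,\qquad f'=\cD f+O(|v||f|).
\end{equation}
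Below, $\tr u_\pm$ is the trace of the matrix part.

\subsection{The energy estimate}

\begin{proposition}\label{prop:high}
On $I_\lambda$ every solution satisfies
\begin{gather}
|\hat U|\asymp|\sx|+|\sy|\lesssim\tau^{\frac12}N,\qquad|\hat Sn|+|Z|\lesssim\epsilon\tau^{-\frac12}N,\qquad|\tr u_\pm|\lesssim\epsilon\tau^{-1}N,\label{ell}\\
\cD u_\pm=\pm\mathrm i\tau u_\pm+O(\epsilon\tau^{-1}N).\label{wkb}
\end{gather}
Consequently $N(t)\asymp N_\lambda\coloneqq N(1)$ for all $t\in I_\lambda$.
\end{proposition}

\begin{proof}
Since $An=0$, the momentum constraint gives
\[
\hat Sn=\hat Kn-AQn=-(\tr A)n+O(\epsilon|\sx|).
\]
In particular $|\hat S|\lesssim|\sx|+|\sy|$, which proves the first part of \eqref{ell}. For $\hat U$ we have $\rho=\tau^2\tr A$, so the Hamiltonian constraint reads
\[
\tau^2\tr A=n^T\hat Sn+\tr(Q\hat S)-2p_\phi\psi=-\tr A+O\big(\epsilon(|\sx|+|\sy|)\big).
\]
Hence
\[
|\tr A|+|\nu|\lesssim\epsilon\tau^{-\frac32}N,\qquad|\hat Sn|\lesssim\epsilon\tau^{-\frac12}N .
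\]
As $\tr\hat S=0$, we have $\tr B=-n^T\hat Sn$, and the bound for $\tr u_\pm$ follows. By \eqref{Sform} and \eqref{split},
\[
A'=\hat S-\nu P-\tfrac12(nZ^T+Zn^T),\qquad\hat S'=[P,[P,A]]+F+O(|Z|).
\]
Differentiating $An=0$ gives $A'n=Av$. Therefore $\frac12(Z+(Z^Tn)n)=\hat Sn-\nu Pn-Av$, which bounds $Z$ and completes \eqref{ell}.

Now project both equations with $\Pi$. We have $[P,A]=[Q,A]$, $\Pi F\Pi=-\tau^2A+\nu\Pi P\Pi$, and $\cD B=\Pi\hat S'\Pi+O(|\hat Sn|)$. Together with the equations for $\phi$ and $\psi$, this gives
\[
\cD\sx=\sy+O(\epsilon\tau^{-\frac32}N),\qquad\cD\sy=-\tau^2\sx+O(\epsilon\tau^{-\frac12}N).
\]
Put $\mathsf a=\tau^{1/2}\sx$ and $\mathsf b=\tau^{-1/2}(\sy+\frac\theta2\sx)$. By \eqref{geom},
\[
\cD\mathsf a=\tau\mathsf b+O(\epsilon\tau^{-1}N),\qquad\cD\mathsf b=-\tau\mathsf a+\tau^{-\frac12}\big(|v|^2-\tfrac14\theta^2\big)\sx+O(\epsilon\tau^{-1}N).
\]
The middle term of the second equation is also $O(\epsilon\tau^{-1}N)$, so \eqref{wkb} holds for $u_\pm=\mathsf b\pm\mathrm i\mathsf a$. The last assertion follows from \eqref{conn}, Lemma \ref{lem:int} and Gr\"onwall's inequality in both time directions.
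\end{proof}

\begin{corollary}\label{cor:high}
If $U(1)$ is $\lambda$-harmonic, then
\begin{equation}\label{cauchynorm}
N_\lambda^2\asymp|\lambda|\big(|H|^2+|\phi|^2\big)(1)+|\lambda|^{-1}\big(|K|^2+|\psi|^2\big)(1),
\end{equation}
and $|X(t)|\lesssim N_\lambda$ on $I_\lambda\cap(0,1]$. Solutions with data in $\cH^s_{C,c}$ have the regularity stated in Theorem \ref{thm:scat}(i).
\end{corollary}

\begin{proof}
The harmonic condition gives $H=A+(\tr A)nn^T$ at $t=1$. Thus $|H|+|Y|\lesssim|A|\le|H|$ there, and \eqref{cauchynorm} follows from \eqref{ell}. Moreover $|X(1)|\lesssim|\lambda|^{-3/2}N_\lambda$ and $|X'|\lesssim|t^W|\,\epsilon\tau^{-3/2}N_\lambda$. Lemma \ref{lem:int} now bounds $X$.

Let $J\subset(0,\infty)$ be a compact interval containing $1$. For all but finitely many $\lambda$ we have $J\subset I_\lambda$ and $\tau\asymp_J|\lambda|$. Then $|X|\lesssim_J|\lambda|^{-3/2}N_\lambda$ on $J$, so $|H|+|\phi|\lesssim_J|\lambda|^{-1/2}N_\lambda$ and $|K|+|\psi|\lesssim_J|\lambda|^{1/2}N_\lambda$. The regularity follows from these bounds, \eqref{evol} and dominated convergence.
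\end{proof}

By \eqref{cauchynorm}, the squared norm of $\cH^s_{C,c}$ is equivalent to $\sum\langle\lambda\rangle^{2s+1}N_\lambda^2$, apart from the zero mode.

\section{The low-frequency analysis}\label{sec:low}

In this section $\lambda$ is silent. Put $r=t/t_*$. Then $\xi=r^W\omega$ and $t\partial_t=r\partial_r$, so the system depends only on $\omega$. Let
\[
V(r)=r^{-L_0}U=t_*^{L_0}\bV,\qquad V_\infty=t_*^{L_0}\bV_\infty .
\]
Thus $V(1)=U(t_*)$, and $V_\infty$ is the constant term of $V$ in the variable $r$. The following is proved in Appendix \ref{app:fuchs}.

\begin{proposition}\label{prop:low}
If $U$ solves \eqref{evol}, then $V$ is polyhomogeneous and $|V_\infty|\asymp|V(1)|$. There are $\gamma>0$ and a finite set $\mathcal E_0\subset(-\infty,0]\times\mathbb N_0$, depending only on the background, such that for $0<r\le1$
\begin{equation}\label{unif}
V(r)=\sum_{(\beta,m)\in\mathcal E_0}V_{\beta,m}\,r^\beta(\log r)^m+O\big(r^\gamma|V(1)|\big),\qquad|V_{\beta,m}|\lesssim|V(1)| .
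\end{equation}
\end{proposition}

In particular, any linear combination of components of $V$ that converges as $r\to0$ is automatically $O(|V(1)|)$ uniformly, and converges at the uniform rate $r^\gamma$. So it suffices to study convergence for each fixed $\lambda$.

For polyhomogeneous $f$, let $\ord f$ be the least $\beta$ with some $f_{\beta,m}\ne0$, and $+\infty$ if there is none. The order is always greater than $-\infty$ and is unaffected by factors of $\log t$. Integrating term by term gives
\begin{equation}\label{ordint}
\ord(f-f_{0,0})\ge\ord f',\qquad\ord f\ge\min\{0,\ord f'\}.
\end{equation}
If $\ord f'>0$, then $f$ converges. We also note that \eqref{evol} is equivalent, for $K$, to
\begin{equation}\label{kappaeq}
(\kappa_i{}^j)'=t^{w_j-w_i}F_{ij}.
\end{equation}

\subsection{The components that always converge}

\begin{lemma}\label{lem:dominant}
For every solution, $\ord H_{ij}\ge-|w_i-w_j|$. The functions $\rho$, $\nu$, $\psi'$, $\varphi'$, as well as $(\kappa_i{}^j)'$ for $p_i\ge p_j$ and $(\Upsilon_i{}^j)'$ for $p_i=p_j$, have order at least $2w_*$.
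\end{lemma}

\begin{proof}
Put $d_{ij}=|w_i-w_j|$ and $m_0=\min_{i,j}(\ord H_{ij}+d_{ij})$. If $\lambda_i\lambda_l\ne0$, then $w_i+w_l-d_{il}=2\min(w_i,w_l)\ge2w_*$. Since $d_{lj}\le d_{il}+d_{ij}$,
\[
\ord(\xi_i\xi_lH_{lj})\ge m_0+2w_*-d_{ij}.
\]
Also $\ord\tr H\ge m_0$ and $\ord(\xi_i\xi_j)\ge2w_*$. By \eqref{source},
\begin{equation}\label{ordF}
\ord\rho,\ \ord\nu\ge m_0+2w_*,\qquad\ord F_{ij}\ge m_0+2w_*-d_{ij}.
\end{equation}
Since $K_{ij}=t^{w_i-w_j}\kappa_i{}^j$, equations \eqref{kappaeq} and \eqref{ordint} give
\[
\ord K_{ij}\ge\min\{0,m_0+2w_*\}-d_{ij}.
\]
The same bound holds for $H_{ij}$. Indeed, $H_{ij}$ is a linear combination of $K_{ij}$ and $K_{ji}$ if $p_i\ne p_j$, while $H_{ij}'=K_{ij}-\nu P_{ij}$ if $p_i=p_j$. Hence $m_0\ge\min\{0,m_0+2w_*\}$, which forces $m_0\ge0$.

The claims for $\rho$, $\nu$ and $\kappa$ now follow from \eqref{ordF} and \eqref{kappaeq}. For $p_i=p_j$, use $(\Upsilon_i{}^j)'=-\nu P_{ij}-F_{ij}\log t$. In the same way, the scalar equations give $\ord\phi\ge\min\{0,\ord\phi+2w_*\}$. So $\ord\phi\ge0$, and both $\psi'$ and $\varphi'=p_\phi\nu-\psi'\log t$ have order at least $2w_*$.
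\end{proof}

\begin{corollary}\label{cor:constr}
For every solution, $V_\infty\in\As(\omega)$.
\end{corollary}

\begin{proof}
Write $V=(\check\Upsilon,\check\kappa,\check\varphi,\psi)$, and multiply the momentum constraint by $r^{-W}$. Then \eqref{constr} becomes
\begin{equation}\label{constrV}
\tr\check\kappa=0,\qquad\tr(P\check\kappa)-2p_\phi\psi=\rho,\qquad\check\kappa\omega=\big(\tr(P\check\Upsilon)-2p_\phi\check\varphi+\rho\log r\big)\omega-(\tr\check\Upsilon)P\omega .
\end{equation}
Take constant terms and use $\ord\rho>0$.
\end{proof}

\subsection{The unstable structure coefficients}

Assume now that $p_D<1$, so that $w_*=w_D$. Let $e_{ij}=t^{w_j-w_i}E_{ij}$. This equals $\kappa_i{}^j/(p_j-p_i)$ if $p_i\ne p_j$, and $\eta_i{}^j$ otherwise. Put
\[
c_{ijk}=\lambda_ie_{jk}-\lambda_je_{ik}.
\]
For an unstable triple, $\mathrm ic_{ijk}$ is the Fourier coefficient of $\cC_{ij}{}^k[\kappa]$. By Lemma \ref{lem:dominant}, $e_{jk}$, $e_{ik}$ and $c_{ijk}$ then have limits $e^\infty_{jk}$, $e^\infty_{ik}$ and $c^\infty_{ijk}$. Let $\delta$ be twice the least positive $\alpha_{ijk}$. Since $\alpha_{D11}=w_D$, we have $0<\delta\le2w_D$.

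\begin{proposition}\label{prop:unstable}
Let $\alpha_*\in(-\infty,0]\cup\{+\infty\}$, and suppose that $c_{ijk}^\infty=0$ for all unstable triples with $\alpha_{ijk}<\alpha_*$. Then
\begin{equation}\label{key}
(\kappa_k{}^j)'=-\frac12\sum_{i:\ (i,j,k)\text{ unstable}}t^{2\alpha_{ijk}}\lambda_ic^\infty_{ijk}+\mathcal R_{jk},\qquad\ord\mathcal R_{jk}\ge\min\{0,2\alpha_*\}+\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma_{ijk}=\xi_iE_{jk}-\xi_jE_{ik}=t^{w_i+w_j-w_k}c_{ijk}$, and note that $w_i+w_j-w_k=\alpha_{ijk}$. Inserting $H=\frac12(E+E^T)$ into \eqref{source} gives
\[
F_{jk}=-\frac12\sum_i\big(\xi_i\Gamma_{ijk}+\xi_i\Gamma_{ikj}+\xi_k\Gamma_{jii}+\xi_j\Gamma_{kii}\big)+\nu(\xi_j\xi_k+P_{jk}).
\]
By \eqref{kappaeq} and the symmetry of $F$,
\begin{equation}\label{exact}
(\kappa_k{}^j)'=-\frac12\sum_{i\ne j}t^{2\alpha_{ijk}}\lambda_ic_{ijk}-\frac12\sum_i\Big(t^{2w_i}\lambda_ic_{ikj}+t^{2w_j}(\lambda_kc_{jii}+\lambda_jc_{kii})\Big)+\nu\big(t^{2w_j}\lambda_j\lambda_k+P_{jk}\big).
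\end{equation}
Let $\beta_0=\min_{j,k}\ord(\kappa_k{}^j)'$. By \eqref{ordint} and Lemma \ref{lem:dominant}, every $e_{ij}$ has order at least $\min\{0,\beta_0\}$, and $\ord\nu\ge\delta$. So all terms in \eqref{exact} have order at least $\min\{0,\beta_0\}+\delta$, except possibly the terms of the first sum that come from unstable triples.

Let $(i,j,k)$ be unstable. The symmetry of $F$ gives $(\kappa_j{}^k)'=t^{2(w_k-w_j)}(\kappa_k{}^j)'$, and so
\[
\ord(e_{jk}-e^\infty_{jk})\ge\beta_0+2(w_k-w_j),\qquad\ord(e_{ik}-e_{ik}^\infty)\ge\beta_0+2(w_k-w_i).
\]
Multiplying by $t^{2(w_i+w_j-w_k)}$, we obtain
\[
\ord\big(t^{2\alpha_{ijk}}(c_{ijk}-c_{ijk}^\infty)\big)\ge\beta_0+2\min(w_i,w_j)\ge\beta_0+\delta .
\]
Thus the identity in \eqref{key} holds with $\ord\mathcal R_{jk}\ge\min\{0,\beta_0\}+\delta$. It follows that
\[
\beta_0\ge\min\big\{2\alpha_*,\ \beta_0+\delta,\ \delta\big\}.
\]
Since $\beta_0>-\infty$ and $\delta>0$, this forces $\beta_0\ge\min\{2\alpha_*,\delta\}$, and \eqref{key} follows.
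\end{proof}

\section{Scattering for the linearized Einstein--scalar field equations}\label{sec:scat}

Throughout this section, $U$ is a solution with harmonic Cauchy data.

\subsection{Construction of the scattering isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:scat} and Theorem \ref{thm:flat}(i)]
Existence and uniqueness hold mode by mode, and the regularity is Corollary \ref{cor:high}. Let $\lambda\ne0$ be silent. By Proposition \ref{prop:low}, $U(t_*)\mapsto V_\infty$ is an automorphism of $\VV$ which is uniformly bounded together with its inverse. By Lemma \ref{lem:alg}(ii), it is the identity on $\cG(\omega)$. Hence Lemma \ref{lem:alg}(iii) and Proposition \ref{prop:high} give
\begin{equation}\label{main}
|V_\infty^h|\asymp\dist(V_\infty,\cG(\omega))\asymp\dist(U(t_*),\cG(\omega))\asymp N(t_*)\asymp N_\lambda .
\end{equation}
By Corollary \ref{cor:constr}, $U(1)\mapsto V^h_\infty$ takes values in the $\omega$-harmonic elements of $\As(\omega)$. It is injective by \eqref{main} and \eqref{cauchynorm}, and so it is bijective by Lemma \ref{lem:alg}(iv). Set $(\Sd U_C)_\lambda=t_*^{-L_0}V_\infty^h$. Squaring \eqref{main} and summing with the weights $\langle\lambda\rangle^{2s+1}$ proves (ii) and (iii).

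To estimate the gauge vector field, let $U^\flat$ be the solution with $U^\flat(t_*)=\hat U(t_*)$. By \eqref{split},
\begin{equation}\label{flatsplit}
\bV(t)=t_*^{-L_0}V^\flat(t/t_*)+G(\lambda,X(t_*)),\qquad|V^\flat(1)|+|V^\flat_\infty|+|X(t_*)|\lesssim N_\lambda .
\end{equation}
By Lemma \ref{lem:alg}(iii), $V_\infty^h=V_\infty^\flat-G(\omega,Y_*)$ with $|Y_*|\lesssim N_\lambda$. Therefore
\[
(\bV_\infty-\Sd U_C)_\lambda=G\big(\lambda,X(t_*)+t_*^WY_*\big).
\]
The vector on the right is $O(N_\lambda)$, so it defines a vector field in $H^{s+\frac12}$. It is unique by Lemma \ref{lem:alg}(iii).

It remains to prove \eqref{expansion}. By \eqref{taubound}, all powers of $t^{-1}$, and hence $t^{\pm L_0}$, are bounded by powers of $\langle\lambda\rangle$ for $t_*\le t\le1$. Insert \eqref{unif} for $V^\flat$ into \eqref{flatsplit} and expand in $t$. This gives \eqref{expansion} for the mode $\lambda$ and $t\le t_*$, with coefficients and remainder constant at most a fixed power of $\langle\lambda\rangle$ times $N_\lambda$. For $t_*\le t\le1$, such a bound holds for $t^{-\gamma}$ times each term of the expansion, and for $t^{-\gamma}\bV_\lambda$ by \eqref{split}, \eqref{ell} and Corollary \ref{cor:high}. Now sum over $\lambda$.
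\end{proof}

\subsection{The loss of derivatives}

In this subsection and the next, $p_D<1$. For $0<t\le1$ put $\Lambda=|\lambda|/\tau$. By \eqref{taubound}, $\Lambda\ge t^{-w_D}\ge1$, and $\Lambda=|\lambda|$ at $t=t_*$.

\begin{lemma}\label{lem:weights}
Let $\sigma'\ge\sigma$ with $\sigma'>0$, and let $0<t\le1$. With constants depending on $\sigma'$:
\begin{enumerate}[(i)]
\item If $U\in\VV$ satisfies $Kn=an+bPn$ for some $a,b\in\C$, then $|t^{-L_0}U|\lesssim\Lambda^{\sigma'}(|U|+|a|+|b|)$.
\item For every $\bV\in\VV$, $\dist(t^{L_0}\bV,\cG(n))\lesssim\Lambda^{\sigma'}|\bV|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{weight}
t^{w_j-w_i}|n_l|\le\Lambda^\sigma\qquad\text{for all }i\text{ and all }l\ne j .
\end{equation}
We have $|n_l|\le\min\{1,t^{w_l}\Lambda\}$. Let $\vartheta=(w_i-w_j)/w_l$, so that $\vartheta\le\sigma$. The case $\vartheta\le0$ is trivial. If $0<\vartheta\le1$, use $|n_l|\le(t^{w_l}\Lambda)^\vartheta$. If $\vartheta>1$, then
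\[
t^{w_j-w_i}|n_l|\le t^{w_j+w_l-w_i}\Lambda\le\Lambda^{1+(w_i-w_j-w_l)/w_D}.
\]
As $l\ne j$, we have $w_j+w_l\ge w_D+w_{D-1}$. So the last exponent is at most $(w_1-w_{D-1})/w_D\le\sigma$, and \eqref{weight} follows. Note also that $1+|\log t|\lesssim\Lambda^{\sigma'}$.

(i) Let $i\ne j$. The $i$th row of the hypothesis is $K_{ij}n_j=(a+bp_i)n_i-\sum_{l\ne j}K_{il}n_l$. Since $\sum_l|n_l|\ge1$, this gives
\[
|K_{ij}|\lesssim(|U|+|a|+|b|)\max_{l\ne j}|n_l| .
\]
By \eqref{weight}, the entries $t^{w_j-w_i}K_{ij}$ of $t^{-L_0}U$ obey the required bound. Every other entry is a linear combination of these or is $O((1+|\log t|)|U|)$.

(ii) Write $t^{L_0}\bV$ in the form \eqref{Eform}. Then $|E_{ji}|\lesssim t^{w_j-w_i}|\bV|$ if $p_i\ne p_j$, and all other components are $O((1+|\log t|)|\bV|)$. Choose $l$ with $|n_l|\ge D^{-1/2}$, and put $X_i=E_{li}/n_l$. Subtracting $G(n,X)$ replaces $E$ in \eqref{Eform} by $E-nX^T$, whose entries are
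\[
(n_lE_{ji}-n_jE_{li})/n_l .
\]
These vanish for $j=l$, and are $O(\Lambda^{\sigma'}|\bV|)$ for $j\ne l$ by \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Let $\sigma'$ be as in Lemma \ref{lem:weights}. Part (i) of that lemma applies to $G(n,Z)$, with $|a|+|b|\lesssim|Z|$. So \eqref{split} and \eqref{ell} give $|G(\lambda,X')|\lesssim|\lambda|^{\sigma'}\tau^{-1/2}N_\lambda$ on $[t_*,1]$. Since $|G(\lambda,X(1))|\lesssim N_\lambda$, Lemma \ref{lem:int} yields
\begin{equation}\label{gaugeloss}
|G(\lambda,X(t))|\lesssim|\lambda|^{\sigma'}N_\lambda\qquad(t_*\le t\le1).
\end{equation}
Both $V_\infty^h$ and $V_\infty^\flat$ lie in $\As(\omega)$ and are $O(N_\lambda)$. Apply Lemma \ref{lem:weights}(i) to them at $t=t_*$. With \eqref{flatsplit} and \eqref{gaugeloss}, this proves (i).

For (ii), Lemmas \ref{lem:weights}(ii) and \ref{lem:alg}(iii) give $|(t_*^{L_0}\bV_\lambda)^h|\lesssim|\lambda|^{\sigma'}|\bV_\lambda|$. Thus $\bV$ is gauge equivalent to an element of $\cH^s_{\infty,c}$ with the required bound, and Theorem \ref{thm:scat} applies.

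For (iii), choose $\{j,l\}=\{D-1,D\}$ attaining the maximum in \eqref{sigma}. The indices $1,j,l$ are distinct. Let $\lambda$ be a large multiple of the $l$th basis vector, so that $t_*^{p_1-p_j}=|\lambda|^\sigma$. Consider data $\bV_\lambda\in\VV$ supported in the matrix entries $1j$ and $j1$. These satisfy the asymptotic constraints and the gauge condition. Their entries $\kappa_1{}^j$ and $\kappa_j{}^1$ are arbitrary, and are gauge invariant because $\lambda_1=\lambda_j=0$. By \eqref{main},
\[
N_\lambda\asymp|\lambda|^{-\sigma}|\kappa_1{}^j|+|\lambda|^{\sigma}|\kappa_j{}^1| .
\]
Taking $\kappa_j{}^1=0$ shows that (i) is sharp, and taking $\kappa_1{}^j=0$ shows that (ii) is sharp.
\end{proof}

\subsection{Convergence and blow-up}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
The coefficients in \eqref{expansion} are determined mode by mode. Statements about convergence in $H^{s-M}$ may therefore be checked for each fixed $\lambda$.

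(i) By Lemma \ref{lem:dominant}, only the convergence in $H^s$ needs proof. For $t_*\le t\le1$,
\[
|\psi|+|\varphi|\lesssim(1+|\log t|)\tau^{\frac12}N_\lambda\lesssim\Lambda^{\frac12}\tau^{\frac12}N_\lambda=|\lambda|^{\frac12}N_\lambda .
\]
For $t\le t_*$, the scalar components of $V^\flat$ converge, so they are $O(N_\lambda)$ by \eqref{unif}. Hence $|\psi|+|\varphi|\lesssim(1+|\log t_*|)N_\lambda\lesssim|\lambda|^{1/2}N_\lambda$ there as well. Dominated convergence completes the argument.

(ii) Proposition \ref{prop:unstable} with $\alpha_*=+\infty$ gives $\ord\kappa'\ge\delta$, so $\kappa_\lambda$ converges. For $p_i\ne p_j$, $\Upsilon_i{}^j$ is a constant linear combination of $\kappa_i{}^j$ and $\kappa_j{}^i$, because $\bV\in\VV$. With Lemma \ref{lem:dominant}, it follows that each $\bV_\lambda$ converges. Put $\sigma'=\max\{\sigma,\frac12\}$. By dominated convergence it suffices to prove
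\[
\sup_{0<t\le1}|\bV_\lambda(t)|\lesssim|\lambda|^{\sigma'}N_\lambda .
\]
For $t\ge t_*$, Lemma \ref{lem:weights}(i), the momentum constraint and \eqref{ell} give $|t^{-L_0}\hat U|\lesssim\Lambda^{\sigma'}\tau^{1/2}N_\lambda\le|\lambda|^{\sigma'}N_\lambda$. We conclude with \eqref{split} and \eqref{gaugeloss}.

For $t\le t_*$, the function $V^\flat$ converges, so $|V^\flat(r)|\lesssim N_\lambda$ by \eqref{unif}. By \eqref{constrV}, $\rho$ is a linear combination of components of $V^\flat$, and it tends to zero, so $|\rho|\lesssim r^\gamma N_\lambda$. The last equation of \eqref{constrV} now allows us to apply Lemma \ref{lem:weights}(i) to $V^\flat(r)$ at time $t_*$. We conclude with \eqref{flatsplit} and \eqref{gaugeloss}.

(iii) Integrating \eqref{key} gives, for each $\lambda$,
\[
\frac{\kappa_k{}^j}{h}\longrightarrow-\frac12\sum_{i\ne j:\ \alpha_{ijk}=\alpha_*}\lambda_ic^\infty_{ijk},
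\]
which is the Fourier transform of \eqref{blowup}. For fixed $k$, the set of pairs $i\ne j$ with $\alpha_{ijk}=\alpha_*$ is symmetric, while $c_{ijk}$ is antisymmetric in $i,j$. Summing over these pairs,
\[
\sum_{i,j}|c^\infty_{ijk}|^2=\sum_{i,j}\overline{(\lambda_ie^\infty_{jk}-\lambda_je^\infty_{ik})}\,c^\infty_{ijk}=2\sum_j\overline{e_{jk}^\infty}\sum_i\lambda_ic_{ijk}^\infty .
\]
If the limit in \eqref{blowup} vanished, then all these $c^\infty_{ijk}$ would vanish for all $\lambda$. This contradicts the definition of $\alpha_*$.
\end{proof}

\subsection{Radiation fields}

For a unit vector $n$, let $\mathbb T_n$ be the space of pairs consisting of a complex number and a symmetric trace-free matrix that annihilates $n$. It has dimension $D(D-1)/2$.

\begin{lemma}\label{lem:rad}
Let $\lambda\ne0$. Consider either the limit $t\to\infty$, or, if $\lambda$ is not silent, the limit $t\to0$. Then $n$ has a limit $\bar n$, and $e^{\mp\mathrm i\Theta_\lambda}u_\pm$ have limits $\bar u_\pm\in\mathbb T_{\bar n}$ with $|\bar u_+|+|\bar u_-|\asymp N_\lambda$. The map $U(1)\mapsto(\bar u_+,\bar u_-)$ is a bijection from harmonic Cauchy data onto $\mathbb T_{\bar n}\oplus\mathbb T_{\bar n}$.
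\end{lemma}

\begin{proof}
In both cases the limit is taken within $I_\lambda$. The vector $n=t^W\lambda/|t^W\lambda|$ and its derivative $n'=-v$ converge at a polynomial rate, to $\bar n$ and $0$ respectively. So $|v|$ is integrable against $dt/t$. By \eqref{wkb} and \eqref{conn},
\[
|(e^{\mp\mathrm i\Theta_\lambda}u_\pm)'|\lesssim(\epsilon\tau^{-1}+|v|)N_\lambda ,
\]
which is integrable by Lemma \ref{lem:int}. So the limits exist, and their matrix parts annihilate $\bar n$. They are trace-free by \eqref{ell}, since $\epsilon\tau^{-1}\to0$ in both cases. The uniform comparison with $N_\lambda$ is Proposition \ref{prop:high}. The map is therefore injective, and Lemma \ref{lem:alg}(iv) shows that it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}(ii)]
Let $\lambda_D\ne0$ and $t\to0$. Then $\bar n$ is $\pm$ the last basis vector, $\epsilon\to0$, and $\tau=|\lambda_D|+O_\lambda(t^2)$. So $\Theta_\lambda=|\lambda_D|\log t+\Theta_\lambda^0+o(1)$ for a real constant $\Theta^0_\lambda$. For $a,b<D$, commutators with $P$ have vanishing $ab$ entry. Hence $\kappa_a{}^b=K_{ab}=\hat S_{ab}=B_{ab}+o(1)$ by \eqref{ell}. Moreover
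\[
\sy=\tfrac12\tau^{\frac12}(u_++u_-)-\tfrac\theta2\sx=\tfrac12|\lambda_D|^{\frac12}\Big(e^{\mathrm i\Theta^0_\lambda}\bar u_+t^{\mathrm i|\lambda_D|}+e^{-\mathrm i\Theta^0_\lambda}\bar u_-t^{-\mathrm i|\lambda_D|}\Big)+o(1).
\]
Let $R_\lambda^\pm$ be the coefficient of $t^{\pm\mathrm i\lambda_D}$. Then $|\lambda_D|^{-1/2}(|R^+_\lambda|+|R^-_\lambda|)\asymp N_\lambda$, so Lemma \ref{lem:rad} and \eqref{cauchynorm} give the isomorphism. For $t\le1$, each of $\kappa_a{}^b$, $\psi$ and $R^\pm_\lambda$ is $O(|\lambda|^{1/2}N_\lambda)$. The convergence in $H^s$ follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:future}]
We have $\tau^{1/2}(\Pi H\Pi,\phi)=(u_+-u_-)/(2\mathrm i)$, which is $O(N_\lambda)$ for $t\ge1$. Set $a^\pm_\lambda=\pm\bar u_\pm/(2\mathrm i)$, and apply Lemma \ref{lem:rad}, \eqref{cauchynorm} and dominated convergence.
\end{proof}

\appendix

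\section{Fuchsian ODE systems}\label{app:fuchs}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Here $'=r\partial_r$, $|\omega|=1$, and $\omega_i=0$ whenever $w_i=0$. Let $\sum_\mu\xi^\mu L_\mu$ be the Taylor series at $0$ of the smooth function $L(\xi)$. Only multi-indices $\mu$ supported on $\{i:w_i>0\}$ contribute, and for these $\mu\cdot w\ge|\mu|w_*$. The function $V$ solves
\[
V'=\mathcal MV,\qquad\mathcal M=r^{-L_0}\big(L(r^W\omega)-L_0\big)r^{L_0}.
\]
Split $\VV$ into the generalized eigenspaces of $L_0$, labelled by their real eigenvalues $a,b$. Let $\mathcal P_d$ be the space of $\mathrm{End}(\VV)$-valued functions whose $(a,b)$ block is $r^{d-a+b}$ times a polynomial in $\log r$. Then $\mathcal P_d\mathcal P_{d'}\subset\mathcal P_{d+d'}$, and
\[
\mathcal M_\mu\coloneqq r^{\mu\cdot w}r^{-L_0}L_\mu r^{L_0}\in\mathcal P_{\mu\cdot w}.
\]
Every element of $\mathcal P_d$ has a unique primitive in $\mathcal P_d$, with respect to $r\partial_r$, whose constant term is zero. So we can define $\Psi_0=I$ and, for $\mu\ne0$, define $\Psi_\mu\in\mathcal P_{\mu\cdot w}$ with zero constant term by
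\[
\Psi_\mu'=\sum_{0\ne\tilde\mu\le\mu}\mathcal M_{\tilde\mu}\Psi_{\mu-\tilde\mu}.
\]
These functions do not depend on $\omega$. Fix a large integer $q$ and put $\Psi=\sum_{|\mu|\le q}\omega^\mu\Psi_\mu$. Constants below may depend on $q$, but not on $\omega$.

For $f\in\mathcal P_d$, the function $r^{L_0}fr^{-L_0}$ is $r^d$ times a polynomial in $\log r$. The terms of degree at most $q$ in $\omega$ cancel in $\mathcal M\Psi-\Psi'$. So Taylor's theorem gives
\[
r^{L_0}\Psi r^{-L_0}=I+O(r^{w_*/2}),\qquad r^{L_0}(\mathcal M\Psi-\Psi')r^{-L_0}=O(r^{qw_*}).
\]
Choose $c>0$, independent of $q$, with $|r^{L_0}|\,|r^{-L_0}|\lesssim r^{-c}$. On an interval $(0,r_0]$ independent of $\omega$, the matrix $\Psi$ is invertible, $|\Psi^{\pm1}|\lesssim r^{-c}$, and $y=\Psi^{-1}V$ satisfies
\[
|y'|=|\Psi^{-1}(\mathcal M\Psi-\Psi')y|\lesssim r^{qw_*-c}|y| .
\]
Take $qw_*>2c$. By Gr\"onwall's inequality, $y$ has a limit $y_0$ at $r=0$, and $|y_0|\asymp|y(r_0)|\asymp|V(1)|$; on $[r_0,1]$ the equation has uniformly bounded coefficients. Moreover
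\[
V=\Psi y_0+O\big(r^{qw_*-2c}|V(1)|\big)\qquad(0<r\le1).
\]
Since $q$ is arbitrary, $V$ is polyhomogeneous. The constant term of $\Psi$ is $I$, so $y_0=V_\infty$. Fixing one $q$ and moving the finitely many terms with positive exponent into the remainder gives \eqref{unif}.
\end{proof}

\section{Propagation of constraints}\label{app:constr}

Let $U$ solve \eqref{evol}, and suppose that \eqref{constr} holds at one time. We have $(\tr K)'=\tr F=-2\rho+(1+\tau^2)\nu=0$, so $\tr K\equiv0$ and $(\tr H)'=-\nu$. Put
\[
f=\tr(PH)-2p_\phi\phi,\qquad\mathfrak h=\rho-\tr(PK)+2p_\phi\psi,\qquad\mathfrak m=K\xi-f\xi+(\tr H)P\xi .
\]
The evolution equations and the Kasner relations give
\begin{align*}
f'&=\rho-\mathfrak h-\nu,\qquad(K\xi)'=WK\xi+(\rho-\nu)\xi+\nu P\xi,\\
\rho'&=\nu-2(\xi^TP\xi)\tr H+2\xi^TPH\xi-\xi^TK\xi+\nu\,\xi^TP\xi,\\
\big(\tr(PK)-2p_\phi\psi\big)'&=\nu-\tau^2f-(\xi^TP\xi)\tr H+2\xi^TPH\xi+\nu\,\xi^TP\xi .
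\end{align*}
Therefore $\mathfrak h'=-\xi^T\mathfrak m$ and $\mathfrak m'=W\mathfrak m+\mathfrak h\xi$. This is a homogeneous linear system, so $\mathfrak h$ and $\mathfrak m$ vanish for all $t>0$.

\end{document}
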